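\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Rep}{\mathcal{O}Rep}
\newcommand{\Char}{\mathcal{O}Char}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\tr}{tr}

\title[Decorated character algebras and the $\Omega$-process]
{Decorated $SL_2(\C)$-character algebras and Cayley's $\Omega$-process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group acting on a set $M$. A decorated representation sends $G$ to $SL_2(\C)$ and sends $M$ equivariantly to $\C^2$. Muller and Samuelson presented the algebra of invariant functions on the scheme of such representations by generators and relations.

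We give a short, self-contained proof of their theorem. We adjoin two free vectors to the presented algebra, and show that Cayley's operator $\Omega$ acts on the result. Neither the fundamental theorems of invariant theory nor complete reducibility is used. The proof covers all $G$ and $M$, including the undecorated case, and gives a formula for the inverse isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to derive the presentation of the decorated $SL_2(\C)$-character algebra directly from its defining relations.

\subsection{Traces} The character algebra of a group $G$ consists of the conjugation-invariant functions on the scheme of homomorphisms $G\to SL_2(\C)$. It may have nilpotents. Each $g\in G$ gives a trace function $\chi_g$, and these functions present the algebra.

\begin{thm}[\cite{BH95}, \cite{PS00}]\label{thm: undecorated}
The character algebra of a finitely generated group has generators $\chi_g$ and defining relations $\chi_e=2$ and $\chi_g\chi_h=\chi_{gh}+\chi_{gh^{-1}}$.
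\end{thm}

Bullock \cite{Bul97} proved this modulo nilpotents, in the language of skein modules, and Sikora \cite{Sik01} extended it to $SL_n$. March\'e \cite[Section 2.2]{Mar16} gives a brief deduction from Procesi's theorem on Cayley--Hamilton algebras \cite{Pro87}. All of these arguments depend on the fundamental theorems for matrix invariants, due to Procesi \cite{Pro76} and Razmyslov \cite{Raz74}. For $3$-manifold groups, Korinman and Murakami \cite{KM22} give another approach, through stated skein modules and Habiro's quantum representation spaces.

\subsection{Traces and vectors} Muller and Samuelson \cite{MS13} added a $G$-set $M$, whose points are sent equivariantly to vectors in $\C^2$. Two points $p,q\in M$ then give a further invariant $\chi_{(p,q)}$, the determinant of the two vectors. Write $\Char(G,M)$ for the algebra of all invariants. We will prove their main theorem, which is restated below as Theorem \ref{thm: main}.

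\begin{thm}[Muller--Samuelson]\label{thm: intro}
As a commutative $\C$-algebra, $\Char(G,M)$ has generators $\chi_g$ and $\chi_{(p,q)}$, and the following defining relations.
\begin{enumerate}
\item $\chi_e=2$.
\item $\chi_{(p,q)}=-\chi_{(q,p)}$.
\item $\chi_{(gp,gq)}=\chi_{(p,q)}$.
\item $\chi_g\chi_h=\chi_{gh}+\chi_{gh^{-1}}$.
\item $\chi_g\chi_{(p,q)}=\chi_{(gp,q)}+\chi_{(p,gq)}$.
\item $\chi_{(p,q)}\chi_{(p',q')}=\chi_{(p,q')}\chi_{(p',q)}+\chi_{(p,p')}\chi_{(q,q')}$.
\end{enumerate}
\end{thm}

In the topological setting, $G$ is the fundamental group of a space $\mathcal{S}$ with a marked subspace $\mathbb{M}$, and $M$ is the set of components of the preimage of $\mathbb{M}$ in the universal cover. Then $\Char(G,M)$ is the character algebra of decorated local systems on $(\mathcal{S},\mathbb{M})$, and its generators correspond to loops and arcs.

The proof in \cite[Sections 5--7]{MS13} starts from results of Procesi and of Brumfiel and Hilden. It presents the invariants of several matrices and vectors, then the matrix concomitants, then a noncommutative quotient of these, and finally takes traces. We know of no other proof in the literature.

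\subsection{The $\Omega$-process} The proof here has two steps, both carried out in the algebra defined by the six relations.
\begin{itemize}
\item Adjoin two free vectors $a,b$ and invert their determinant $\delta$. Taking coordinates in this frame produces a representation. This proves the theorem up to powers of $\delta$.
\item Remove the powers of $\delta$ with a formal version of Cayley's operator $\Omega$. This operator is well defined because it turns Relation (6) into Relation (5), and Relation (5) into Relation (4).
\end{itemize}
No theorem of invariant theory is quoted, and no finiteness is assumed of $G$ or $M$. Theorem \ref{thm: undecorated} is recovered by taking $M=\emptyset$.

Both steps have antecedents. The first is modeled on the standard affine chart of a Grassmannian. It is analogous to Saito's reconstruction of a representation from its character (see \cite[Section 3]{Mar16}), and to the description of the representation algebra by stated skeins in \cite{KM22}. Removing a power of a determinant with $\Omega$ is the classical way to generate invariants; see \cite{Hil90} or \cite[Section 4.3]{Stu08}. Our proof of surjectivity is that argument. Weyl let polarization operators act on formal bracket expressions in his proof of the second main theorem \cite[Chapter II]{Wey39}. A formal trace, which closes up a single strand, is used to prove injectivity in \cite[Section 3]{PS00} and \cite[Section 7.4]{MS13}. What we have not found elsewhere is that $\Omega$ itself acts on the presented algebra, so that one operator yields both the generators and the relations.

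\subsection{Structure of paper}
\begin{itemize}
\item Section \ref{section: char} sets up the two algebras to be compared, and states the theorem.
\item Section \ref{section: frames} adjoins a frame and takes coordinates (Proposition \ref{prop: frame}).
\item Section \ref{section: omega} constructs the formal $\Omega$-operator (Proposition \ref{prop: omega}).
\item Section \ref{section: proof} deduces the theorem from these two propositions.
\end{itemize}

\section{Character algebras of group actions}\label{section: char}

Throughout, $G$ is any group, $M$ is any $G$-set, and algebras are commutative $\C$-algebras with unit.

\subsection{Representations} For an algebra $R$, let $e_1,e_2$ be the standard basis of $R^2$, and let $\omega(v,v')=v_1v'_2-v_2v'_1$. Any $X\in SL_2(R)$ preserves $\omega$ and satisfies $X+X^{-1}=\tr(X)\cdot Id$. For $x,y,v\in R^2$, Cramer's rule reads
\begin{equation}\label{eq: cramer}
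\omega(x,y)\,v=\omega(v,y)\,x+\omega(x,v)\,y.
\end{equation}

A \textbf{representation} $\sigma$ of $(G,M)$ over $R$ is a homomorphism $\sigma:G\to SL_2(R)$ together with a map $\sigma:M\to R^2$ such that $\sigma(gp)=\sigma(g)\sigma(p)$. A matrix $u\in SL_2(R)$ carries $\sigma$ to the representation $u\cdot\sigma$ given by $g\mapsto u\sigma(g)u^{-1}$ and $p\mapsto u\sigma(p)$.

\begin{defn}
The \textbf{representation algebra} $A=\Rep(G,M)$ is generated by the entries of $2\times2$ matrices $\rho(g)$ and vectors $\rho(p)$, for $g\in G$ and $p\in M$, subject to
\[ \det\rho(g)=1,\qquad \rho(gh)=\rho(g)\rho(h),\qquad \rho(gp)=\rho(g)\rho(p).\]
The \textbf{character algebra} $\Char(G,M)$ consists of the $SL_2(\C)$-invariants in $A$.
\end{defn}

The representation $\rho$ is universal: for each $\sigma$ over $R$, exactly one algebra map $A\to R$ takes $\rho$ to $\sigma$. We write this map as $f\mapsto f(\sigma)$. Thus $f$ is invariant when $f(u\cdot\rho)=f$ for all $u\in SL_2(\C)$. As usual, invariance extends to points over any algebra.

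\begin{lemma}\label{lemma: invariance}
If $f\in\Char(G,M)$, then $f(u\cdot\sigma)=f(\sigma)$ for every algebra $R$, every representation $\sigma$ over $R$, and every $u\in SL_2(R)$.
\end{lemma}
\begin{proof}
Let $u_0$ be the generic element of $SL_2$, and expand $f(u_0\cdot\rho)-f\in A\otimes\mathcal{O}(SL_2)$ in a basis of $A$. The coefficients are regular functions vanishing at every point of the variety $SL_2(\C)$, so they are zero. Now specialize $(\rho,u_0)$ to $(\sigma,u)$.
\end{proof}

\subsection{The presented algebra} We follow the notation of \cite[Section 3.5]{MS13}.

\begin{defn}\label{defn: H}
The algebra $H=H^+(G,M)$ is the polynomial algebra on symbols $[g]$ and \textbf{brackets} $[p,q]$, for $g\in G$ and $p,q\in M$, modulo all elements of the following forms.
\begin{enumerate}
\item $[e]-2$.
\item $[p,q]+[q,p]$.
\item $[gp,gq]-[p,q]$.
\item $[g][h]-[gh]-[gh^{-1}]$.
\item $[g][p,q]-[gp,q]-[p,gq]$.
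\item $[p,q][p',q']-[p,q'][p',q]-[p,p'][q,q']$.
\end{enumerate}
\end{defn}

Relation (2) gives $[p,p]=0$. Relation (4) with $g=e$ gives $[h]=[h^{-1}]$, and hence $[gh^{-1}]=[hg^{-1}]$. Comparing Relation (4) for $[g][h]$ and for $[h][g]$ then gives\footnote{The introduction of \cite{MS13} has $[g^{-1}h]$ in place of $[gh^{-1}]$ in (4), and $[g^{-1}p,q]$ in place of $[p,gq]$ in (5). The ideal is the same. Indeed, that form of (4) also implies $[g]=[g^{-1}]$ (take $h=e$) and \eqref{eq: cyclic}, and the two forms of (5) agree modulo (3).}
\begin{equation}\label{eq: cyclic}
[gh]=[hg].
\end{equation}

The invariants $\chi_g=\tr\rho(g)$ and $\chi_{(p,q)}=\omega(\rho(p),\rho(q))$ satisfy all six relations. The first three are clear, the next two follow from $X+X^{-1}=\tr(X)\cdot Id$, and the last is \eqref{eq: cramer} paired with a fourth vector. So $[g]\mapsto\chi_g$ and $[p,q]\mapsto\chi_{(p,q)}$ define an algebra map $\chi$.

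\begin{thm}\label{thm: main}
For every group $G$ and every $G$-set $M$, the map
\[\chi:H^+(G,M)\longrightarrow\Char(G,M)\]
is bijective.
\end{thm}

The proof is completed in Section \ref{section: proof}.

\section{Frames}\label{section: frames}

\subsection{Adjoining two vectors} Enlarge $M$ by two free $G$-orbits, and set
\[ M'=M\sqcup Ga\sqcup Gb,\qquad H'=H^+(G,M'),\qquad A'=A[x_1,x_2,y_1,y_2].\]
Extend $\rho$ to a representation of $(G,M')$ over $A'$ by $\rho(ga)=\rho(g)x$ and $\rho(gb)=\rho(g)y$. The same formulas as before extend $\chi$ to an algebra map $\chi:H'\to A'$. Put
\[ \delta=[a,b],\qquad d=\chi(\delta)=x_1y_2-x_2y_1.\]
Multiplication by $d$ is injective on $A'=A\otimes\C[x_1,x_2,y_1,y_2]$.

Define $\varepsilon:H'\to H$ by killing each bracket with an entry outside $M$, and fixing the other generators. This is well defined, because a relation with an argument outside $M$ has all of its terms killed. Since $\varepsilon$ is left inverse to the natural map $H\to H'$, we may regard $H$ as a subalgebra of $H'$. We also write $\varepsilon:A'\to A$ for evaluation at $x=y=0$, so that $\chi\varepsilon=\varepsilon\chi$.

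\subsection{Coordinates in a frame} The map $\chi$ extends to $H'[\delta^{-1}]\to A'[d^{-1}]$. At the cost of these denominators, it can be inverted.

\begin{prop}\label{prop: frame}
There is an algebra map $\varphi:A\to H'[\delta^{-1}]$ such that
\begin{itemize}
\item[(i)] $\varphi(\chi(z))=z$ in $H'[\delta^{-1}]$, for all $z\in H$;
\item[(ii)] $\chi(\varphi(f))=f$ in $A'[d^{-1}]$, for all $f\in\Char(G,M)$.
\end{itemize}
\end{prop}
\begin{proof}
For $p\in M'$ and $g\in G$, define a vector and a matrix over $H'[\delta^{-1}]$ by
\[ \sigma(p)=\begin{pmatrix}\delta^{-1}[p,b]\\ [a,p]\end{pmatrix},\qquad
\sigma(g)=\Big(\,\sigma(ga)\;\Big|\;\delta^{-1}\sigma(gb)\,\Big),\]
where the matrix is given by its columns. Relations (6) and (5) give
\begin{align}
\omega(\sigma(p),\sigma(q))&=\delta^{-1}\big([p,b][a,q]+[p,a][q,b]\big)=[p,q],\label{eq: bracket}\\
\tr\sigma(g)&=\delta^{-1}\big([ga,b]+[a,gb]\big)=[g].\label{eq: trace}
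\end{align}

We check that $\sigma$ is a representation. By \eqref{eq: bracket}, $\det\sigma(g)=\delta^{-1}[ga,gb]=1$. Since $\sigma(a)=e_1$ and $\sigma(b)=\delta e_2$, we have $\sigma(g)\sigma(q)=\sigma(gq)$ for $q\in\{a,b\}$. Hence, for these two $q$ and any $p\in M'$,
\[ \omega\big(\sigma(g)\sigma(p),\sigma(gq)\big)=\omega\big(\sigma(p),\sigma(q)\big)=[p,q]=[gp,gq]=\omega\big(\sigma(gp),\sigma(gq)\big).\]
As $\omega(\sigma(ga),\sigma(gb))=\delta$ is a unit, \eqref{eq: cramer} shows that a vector is determined by its pairings with $\sigma(ga)$ and $\sigma(gb)$. So $\sigma(g)\sigma(p)=\sigma(gp)$. The cases $p=ha$ and $p=hb$ give the two columns of $\sigma(g)\sigma(h)=\sigma(gh)$.

Restrict $\sigma$ to $(G,M)$ and set $\varphi(f)=f(\sigma)$. Equations \eqref{eq: bracket} and \eqref{eq: trace} prove (i) on generators.

For (ii), let $u=(\,x\mid d^{-1}y\,)\in SL_2(A'[d^{-1}])$. By \eqref{eq: cramer}, $\chi(\sigma(p))=u^{-1}\rho(p)$ for all $p\in M'$. It follows that $\chi(\sigma(g))=u^{-1}\rho(g)u$. Thus $\chi(\varphi(f))=f(u^{-1}\cdot\rho)$, which equals $f$ by Lemma \ref{lemma: invariance}.
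\end{proof}

\section{The formal $\Omega$-operator}\label{section: omega}

Cayley's operator is the $A$-linear map
\[ \Omega=\frac{\partial^2}{\partial x_1\partial y_2}-\frac{\partial^2}{\partial x_2\partial y_1}:A'\longrightarrow A'.\]
It sends a bilinear form $\beta(x,y)$ to $\beta(e_1,e_2)-\beta(e_2,e_1)$. In particular, for a matrix $X$ and vectors $v,v'$ independent of $x$ and $y$,
\begin{equation}\label{eq: omega}
\Omega\big(\omega(x,Xy)\big)=\tr X,\qquad \Omega\big(\omega(x,v)\,\omega(y,v')\big)=\omega(v,v').
\end{equation}
We now imitate these two formulas in $H'$.

\subsection{Contractions} Consider a formal monomial in the symbols $[g]$ and $[p,q]$, with $p,q\in M'$, written out as a product without exponents. Each of its brackets has two \textbf{slots}. Call a slot an \textbf{$a$-slot} if its entry lies in $Ga$, and a \textbf{$b$-slot} if its entry lies in $Gb$.

\begin{defn}
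Choose an $a$-slot and a $b$-slot of a monomial. The \textbf{contraction} at these slots is the element of $H'$ given by
\begin{align}
[\ul{ga},\ul{hb}]\,w&\longmapsto[g^{-1}h]\,w,\label{eq: same}\\
[\ul{ga},p]\,[\ul{hb},q]\,w&\longmapsto[g^{-1}p,h^{-1}q]\,w.\label{eq: different}
\end{align}
Here the chosen slots are underlined, and $w$ is the product of the remaining factors. A bracket is first reversed, with a change of sign, if that is needed to reach one of these two forms.
\end{defn}

In $H'$ we have $[g^{-1}p,h^{-1}q]=-[gh^{-1}q,p]=[hg^{-1}p,q]$. So \eqref{eq: different} can be carried out by either of two substitutions.
\begin{itemize}
\item[(S$_a$)] Erase $[\ul{hb},q]$, replace $a$ by $h^{-1}q$ in the chosen $a$-slot, and change the sign.
\item[(S$_b$)] Erase $[\ul{ga},p]$, and replace $b$ by $g^{-1}p$ in the chosen $b$-slot.
\end{itemize}
By Relation (2), these rules hold whether the slot receiving the substitution is on the left or the right of its bracket.

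\subsection{The operator $\Delta$} For a monomial $w$, let $\Delta(w)\in H'$ be the sum of its contractions, over all choices of an $a$-slot and a $b$-slot.

\begin{prop}\label{prop: omega}
This rule defines an $H$-linear map $\Delta:H'\to H'$, and
\begin{itemize}
\item[(i)] $\chi\Delta=\Omega\chi$;
\item[(ii)] $\Delta(\delta^n)=n(n+1)\delta^{n-1}$, for all $n\geq1$.
\end{itemize}
\end{prop}
\begin{proof}
Extend $\Delta$ linearly to formal polynomials. We must show that $\Delta(rw)=0$ when $r$ is one of the relations of $H'$ and $w$ is a monomial. Each of the arguments $p,q,p',q'$ that appears in $r$ fills exactly one slot in every term of $r$, possibly after multiplication by $g$. This matches up the slots of the terms of $rw$, and the matching preserves $a$-slots and $b$-slots. It is therefore enough to fix one $a$-slot and one $b$-slot, and show that the contraction of $rw$ there is zero.

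\emph{Both slots are in $w$.} The contraction is a multiple of $r$.

\emph{One slot is in $r$ and the other is in $w$.} Use whichever of (S$_a$) and (S$_b$) erases the bracket in $w$. The result is a multiple of another instance of the same relation, in which one argument has been changed.

\emph{Both slots are in $r$.} Then $r$ is of type (2), (3), (5) or (6). Up to reversing brackets, permuting the arguments of such a relation changes it at most by a sign; note that (6) is the Pfaffian of the brackets of $p,q,p',q'$. So we may assume that the chosen arguments are $p=ha$ and $q=kb$. Put $l=kh^{-1}$, so that $[h^{-1}k]=[l]$ by \eqref{eq: cyclic}. Types (2) and (3) both contract to $[l]-[l]=0$. By \eqref{eq: same} and \eqref{eq: cyclic}, type (5) contracts to
\[ [g][h^{-1}k]-[h^{-1}g^{-1}k]-[h^{-1}gk]=[l][g]-[lg^{-1}]-[lg],\]
which vanishes by Relation (4). By \eqref{eq: same} and (S$_b$), type (6) contracts to
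\[ [l][p',q']-[p',lq']-[lp',q'],\]
which vanishes by Relation (5).

Thus $\Delta$ is defined on $H'$. It is $H$-linear because the generators of $H$ have no $a$-slots or $b$-slots.

(i) For a monomial $w$, the product $\chi(w)$ contains one linear occurrence of $x$ for each $a$-slot, and one of $y$ for each $b$-slot. By the Leibniz rule, $\Omega\chi(w)$ is the sum, over all pairs of an $a$-slot and a $b$-slot, of the result of applying $\Omega$ to those two occurrences alone. Since
\begin{align*}
\chi\big([ga,hb]\big)&=\omega\big(x,\rho(g^{-1}h)y\big),\\
\chi\big([ga,p][hb,q]\big)&=\omega\big(x,\rho(g^{-1}p)\big)\,\omega\big(y,\rho(h^{-1}q)\big),
\end{align*}
equation \eqref{eq: omega} identifies each summand with the image under $\chi$ of the corresponding contraction.

(ii) In $\delta^n=[a,b]\cdots[a,b]$, there are $n$ pairs of slots within a single bracket, and each contracts to $[e]\delta^{n-1}=2\delta^{n-1}$. Each of the other $n(n-1)$ pairs contracts to $\delta^{n-1}$, by (S$_b$). The sum is $n(n+1)\delta^{n-1}$.
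\end{proof}

\section{Proof of the presentation}\label{section: proof}

\subsection{Removing the frame} Let $c_n=n!\,(n+1)!$. Proposition \ref{prop: omega} gives $\Delta^n(\delta^n)=c_n$, and applying $\chi$ gives $\Omega^n(d^n)=c_n$. By linearity,
\begin{equation}\label{eq: cayley}
\Delta^n(\delta^nz)=c_nz\quad(z\in H),\qquad\qquad \Omega^n(d^nf)=c_nf\quad(f\in A).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose $z\in H$ and $\chi(z)=0$. By Proposition \ref{prop: frame}(i), $z$ vanishes in $H'[\delta^{-1}]$, so $\delta^nz=0$ in $H'$ for some $n$. Then $c_nz=\Delta^n(\delta^nz)=0$. Hence $\chi$ is injective.

Now let $f\in\Char(G,M)$, and write $\varphi(f)=w/\delta^n$ with $w\in H'$. By Proposition \ref{prop: frame}(ii), $\chi(w)=d^nf$. This holds in $A'$, as $d$ is not a zero divisor. Then
\[ \chi(\varepsilon\Delta^nw)=\varepsilon\,\Omega^n(d^nf)=c_nf,\]
and $\varepsilon\Delta^nw$ lies in $H$. Hence $\chi$ is surjective.
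\end{proof}

\begin{rem}\emph{(The inverse map.)}
The proof shows how to write any invariant $f$ in terms of the generators. Substitute the entries of $\sigma$ into $f$ to obtain a fraction $w/\delta^n$. Then
\[ \chi^{-1}(f)=\frac{\varepsilon\Delta^n(w)}{n!\,(n+1)!}.\]
\end{rem}

\begin{rem}\emph{(Other coefficients.)}
The only numbers we divided by are $2$ and the $c_n$. The proof therefore works over any commutative $\mathbb{Q}$-algebra, if the conclusion of Lemma \ref{lemma: invariance} is taken as the definition of an invariant. Some such hypothesis is needed. Over $\mathbb{F}_2$, with $G=\{e,g\}$ and $M=\emptyset$, the algebra $H$ is $\mathbb{F}_2[t]/(t^2)$ with $t=[g]$; this example appears in \cite[Section 3]{PS00}. But $\chi(t)=0$, because $\rho(g)+\rho(g)^{-1}=2\rho(g)=0$.
\end{rem}

\end{document}
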